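# Generative compressed sensing without matrix concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berk, Brugiapaglia, Joshi, Plan, Scott and Yilmaz proved that signals near the range of an incoherent ReLU network can be recovered stably from randomly chosen rows of a unitary matrix. Their proof rests on the matrix Bernstein inequality. We give a short, self-contained proof of the full theorem that invokes no concentration inequality, matrix or scalar, and uses no nets. The idea is to run the randomized Kaczmarz iteration on the sampled rows. While most rows are still unseen, it converges almost as fast as it would on fresh rows. But it cannot converge fast if the sample has a small singular value.

## 1. The theorem

Write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\preceq$ for the positive semidefinite order, and $[n]=\{1,\dots,n\}$.

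**Measurements.** Let $U\in\mathbb C^{n\times n}$ be unitary, let $0<m\le n$, and put $p=m/n$. Let $\theta_1,\dots,\theta_n$ be independent Bernoulli($p$) variables. The *subsampled isometry* $A$ consists of the rows of $p^{-1/2}U$ with $\theta_i=1$. Thus
$$\|Ax\|^2=\frac1p\sum_{i=1}^n\theta_i\,|(Ux)_i|^2 .$$

**Network.** Let $d\ge1$, $k=k_0\le k_1,\dots,k_d=n$ and $W^{(i)}\in\mathbb R^{k_i\times k_{i-1}}$. With $\sigma(t)=\max(t,0)$ acting entrywise, put
$$G(z)=W^{(d)}\sigma\big(\cdots W^{(2)}\sigma(W^{(1)}z)\big),\qquad \mathcal R=G(\mathbb R^k),\qquad \mathcal G=\mathcal R-\mathcal R .$$

**Coherence.** A cone in $\mathbb R^n$ is *$\alpha$-coherent* if $\|Ux\|_\infty\le\alpha\|x\|$ for all $x$ in it. In [1], $\mathcal G$ is written as a finite union of convex cones, and $\Delta(\mathcal G)$ is defined as the union of their spans. We use only that $\Delta(\mathcal G)$ contains $\mathcal G$ and is a finite union of subspaces.

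**Theorem** ([1, Theorem II.1], with an explicit constant). *Let $\varepsilon>0$. Suppose that $\Delta(\mathcal G)$ is $\alpha$-coherent and*
$$m\ \ge\ 324\,\alpha^2n\left(2k\sum_{i=1}^{d-1}\log\frac{ek_i}{k}+\log\frac{2k}{\varepsilon}\right).\tag{1}$$
*Then with probability at least $1-\varepsilon$ the following holds simultaneously for all $x_0\in\mathbb R^n$, all complex noise vectors $\eta$ and all $\hat\varepsilon\ge0$. If $b=Ax_0+\eta$ and $\hat x\in\mathcal R$ satisfies*
$$\|A\hat x-b\|\le\inf_{x\in\mathcal R}\|Ax-b\|+\hat\varepsilon,$$
*then for every $x\in\mathcal R$,*
$$\|\hat x-x_0\|\le\|x_0-x\|+3\|A(x_0-x)\|+3\|\eta\|+\tfrac32\hat\varepsilon.\tag{2}$$

Taking $x$ to be a point of $\mathcal R$ nearest to $x_0$ gives exactly the conclusion of [1]. The hypothesis in [1] is (1) with an unspecified absolute constant and with the arguments of the logarithms doubled.

The statement in [1] has the misprint $\hat x\in\mathbb R^n$. Its proof uses $\hat x\in\mathcal R$, and it must, since otherwise any real vector in $\ker A$ could be added to $\hat x$.

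## 2. Previous proofs and what is new

The proof in [1] follows the outline that Bora, Jalal, Price and Dimakis [2] used for Gaussian matrices: cover $\mathcal G$ by few low-dimensional subspaces, control $A$ on each, and apply the triangle inequality. The first and last steps are elementary. The difficulty is the middle step, for which [1] uses the matrix Bernstein inequality. Later papers extend the theorem to nonuniform sampling [3, 4], general model classes [5], Hilbert spaces [6] and conditional generators [7].

The shortest route I know in the literature quotes a matrix Bernstein or Chernoff inequality for the middle step. The work then lies in that inequality. Its standard proofs use one of the following:

- the matrix Laplace transform, with the Golden–Thompson inequality [8] or Lieb's concavity theorem [9];
- exchangeable pairs, a mean value trace inequality, and a differential inequality for the trace moment generating function [10];
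- symmetrization and a matrix Khintchine inequality [11], which has an elementary proof by trace moments [12].

One could instead combine two-sided scalar Chernoff bounds with a net. On an $r$-dimensional subspace this costs $r$ in place of $\log r$. The loss can be absorbed when $d\ge2$, but it does not give the theorem when $d=1$. That case is essentially the lower half of Rudelson's sampling theorem [11], with its tail bound.

**What is new** is the proof of the middle step, Lemma 1 below. Its statement is a known consequence of the matrix Chernoff inequality. We prove it from scratch by estimating one second moment in two ways. The tools are the inequality $(I-B)^2\preceq I-B$ for $0\preceq B\preceq I$, Jensen's inequality, and one conditional probability. There are no matrix exponentials, trace inequalities, symmetrization or nets, and no upper bound on $\|Ax\|$ is needed. All depths $d\ge1$ are treated at once. The two elementary steps are also proved in full, so nothing below depends on a cited result.

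**Credit for ideas.** The one-step contraction estimate is that of Strohmer and Vershynin for the randomized Kaczmarz method [13]; see also [14, §7.1]. Evaluating a random product in two ways is how Impagliazzo and Kabanets prove the scalar Chernoff bound [15]. The ingredient that I have not seen elsewhere is to draw the Kaczmarz steps *with replacement from the sample*, and to deduce a singular value bound from the convergence. Given the sample, the mean of the noncommutative product is then exactly a matrix power. Repeated rows do no harm, because every step is a contraction.

## 3. One subspace

**Lemma 1.** *Let $L\subseteq\mathbb R^n$ be an $\alpha$-coherent subspace of dimension $r$. Let $\mathcal E$ be the event that $\|Ax\|<\frac23\|x\|$ for some $x\in L$. Then*
$$\mathbb P(\mathcal E)\le r\exp\Big(-\frac{m}{324\,\alpha^2n}\Big).$$

**Proof.** Assume $r\ge1$, and put $\mu=p/(\alpha^2n)$. A unit vector $x\in L$ has $1=\|Ux\|^2\le\alpha^2n$, so $\mu\le1$.

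For $i\in[n]$, let $B_i$ be the symmetric operator on the real space $L$ whose quadratic form is $\langle B_ix,x\rangle=\alpha^{-2}|(Ux)_i|^2$. Put $B_0=0$. Coherence and unitarity give
$$0\preceq B_i\preceq I,\qquad \frac pn\sum_{i=1}^nB_i=\mu I .$$

Draw $i_1,i_2,\dots$ uniformly from $[n]$, independently of each other and of $\theta$. Record $j_s=i_s$ if $\theta_{i_s}=1$, and $j_s=0$ otherwise. Define
$$Y_0=I,\qquad Y_s=(I-B_{j_s})\,Y_{s-1},\qquad \ell=\lceil n/18\rceil .$$
We bound $\mathbb E\|Y_\ell\|_F^2$ from below and from above.

*Step 1: on a bad sample, the product decays slowly.* Given $\theta$, the factors $I-B_{j_s}$ are independent with mean $I-S$, where $S=\frac1n\sum_i\theta_iB_i$. Hence
$$\mathbb E[Y_\ell\mid\theta]=(I-S)^\ell .$$
We have $\langle Sx,x\rangle=\mu\|Ax\|^2$, so on $\mathcal E$ the operator $S$ has an eigenvalue below $\frac49\mu$. By Jensen's inequality,
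$$\mathbb E\|Y_\ell\|_F^2\ \ge\ \mathbb E\|(I-S)^\ell\|_F^2\ \ge\ \mathbb P(\mathcal E)\big(1-\tfrac49\mu\big)^{2\ell}\ \ge\ \mathbb P(\mathcal E)\big(1-\tfrac89\mu\big)^{\ell}.\tag{3}$$

*Step 2: on average, the product decays quickly.* Now condition only on the record $H_s=(j_1,\dots,j_s)$. We claim that for $0\le s<\ell$ and every $i\in[n]$,
$$\mathbb P(j_{s+1}=i\mid H_s)\ \ge\ \Big(1-\frac sn\Big)\frac pn .\tag{4}$$

If $i$ appears in $H_s$, then $\theta_i=1$ and the probability is $1/n$. The indices in $[n]$ that are absent from $H_s$ all have the same conditional probability, because exchanging two of them changes neither the record nor the law of the experiment. So it suffices to show that their total probability is at least $(1-s/n)p$.

An absent index is recorded whenever $i_{s+1}\notin\{i_1,\dots,i_s\}$ and $\theta_{i_{s+1}}=1$. This has probability at least $(1-s/n)p$, even given all of $i_1,\theta_{i_1},\dots,i_s,\theta_{i_s}$, since the uninspected $\theta_i$ are still Bernoulli($p$). This proves (4).

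For $s<\ell$ we have $s/n<1/18$. As each $B_i\succeq0$, (4) gives
$$\mathbb E[B_{j_{s+1}}\mid H_s]\succeq\tfrac{17}{18}\mu I .$$
Fix $v\in L$. The vector $y=Y_sv$ is determined by $H_s$, and $(I-B_j)^2\preceq I-B_j$ for every $j$. Therefore
$$\mathbb E\big[\|Y_{s+1}v\|^2\mid H_s\big]\ \le\ \|y\|^2-\big\langle\mathbb E[B_{j_{s+1}}\mid H_s]\,y,\,y\big\rangle\ \le\ \big(1-\tfrac{17}{18}\mu\big)\|Y_sv\|^2 .$$
Take expectations, iterate, and sum over an orthonormal basis of $L$:
$$\mathbb E\|Y_\ell\|_F^2\ \le\ r\big(1-\tfrac{17}{18}\mu\big)^\ell\ \le\ r\big(1-\tfrac89\mu\big)^\ell\big(1-\tfrac1{18}\mu\big)^\ell.\tag{5}$$

Comparing (3) and (5) gives $\mathbb P(\mathcal E)\le re^{-\mu\ell/18}\le re^{-\mu n/324}$. Finally, $\mu n=m/(\alpha^2n)$. ∎

## 4. The linear pieces of the network

This is the usual layer-by-layer count [2], based on Schläfli's recursion for hyperplane arrangements.

**Lemma 2.** *The space $\mathbb R^k$ is a union of at most $N=\prod_{i=1}^{d-1}(ek_i/k)^k$ nonempty convex sets, on each of which $G$ agrees with a linear map.*

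**Proof.** Given $w$ linear forms on a $q$-dimensional real space, group the points according to which forms are positive. The resulting *cells* are convex. Let $c(w,q)$ be the largest possible number of cells, so $c(0,q)=c(w,0)=1$.

If the last form splits a cell of the other forms in two, then that form is nonzero, and by convexity the cell meets its kernel. At most $c(w-1,q-1)$ cells meet this kernel. Hence
$$c(w,q)\le c(w-1,q)+c(w-1,q-1).$$
By induction, $c(w,q)\le t^{-q}(1+t)^w$ for $0<t\le1$. For $w\ge k$, the choice $t=k/w$ gives $c(w,k)\le(ew/k)^k$.

Suppose the first $i-1$ layers agree with a linear map on a convex set $K\subseteq\mathbb R^k$. On $K$, the inputs to the $k_i$ ReLUs of layer $i$ agree with linear forms on $\mathbb R^k$. Their cells cut $K$ into at most $(ek_i/k)^k$ convex sets, on each of which the first $i$ layers agree with a linear map. Start from $K=\mathbb R^k$ and apply this for $i=1,\dots,d-1$. The last layer is linear. ∎

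## 5. Proof of the theorem

The set $\mathcal G$ is the union of at most $N^2$ sets $D=G(K)-G(K')$, where $K$ and $K'$ are pieces from Lemma 2. Each $D$ is a linear image of $K\times K'\subseteq\mathbb R^{2k}$. So $D$ is convex and $\dim\operatorname{span}D\le2k$.

The finitely many subspaces that form $\Delta(\mathcal G)$ cover $D$, so one of them contains $D$. Indeed, $D$ has positive volume in its affine hull, while a subspace not containing $D$ meets that hull in a null set. Thus $\operatorname{span}D$ is $\alpha$-coherent.

Apply Lemma 1 to each $\operatorname{span}D$. By a union bound and (1), outside an event of probability at most $2kN^2e^{-m/(324\alpha^2n)}\le\varepsilon$ we have
$$\|h\|\le\tfrac32\|Ah\|\qquad\text{for all }h\in\mathcal G .$$
When this holds, every $\hat x$ as in the theorem and every $x\in\mathcal R$ satisfy
$$\|\hat x-x\|\le\tfrac32\big(\|A\hat x-b\|+\|Ax-b\|\big)\le3\|Ax-b\|+\tfrac32\hat\varepsilon\le3\|A(x_0-x)\|+3\|\eta\|+\tfrac32\hat\varepsilon .$$
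Adding $\|x_0-x\|$ gives (2). ∎

## 6. Remarks

**Exactly $m$ rows.** The experiments in [1] keep a uniformly random set $J$ of exactly $m$ rows. The same proof covers this model, with the same constant. Draw the $j_s$ uniformly from $J$ with replacement, and put $\mu=1/(\alpha^2n)$, $S=\frac1m\sum_{i\in J}B_i$ and $\ell=\lceil m/18\rceil$. Given the record, each recorded index has probability $1/m$, and the absent indices share equally a probability of at least $1-s/m$. So (4) holds with right side $(1-s/m)/n$. Then (3) and (5) follow as before and give the bound of Lemma 1.

**Scope.** The constant $324$ was chosen for easy arithmetic; quoting the matrix Chernoff inequality [9] would give a smaller one. On the way to its main theorem, [1] proves a two-sided restricted isometry estimate (Theorem II.2 there). Our proof bypasses that estimate and does not reprove it.
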